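\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\les}{\lesssim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary Navier-Stokes equations]
{Stationary Navier-Stokes equations with singular forces: a pointwise proof of existence and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of T. V. Phan and N. C. Phuc on the existence and stability of small
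stationary Navier-Stokes flows in the multiplier space $\V^{1,\,2}(\RR^n)$. All the decay estimates come
from one contraction in a weighted $L^\infty$ space and one inequality for Riesz potentials, which we prove
directly. No resolvent, perturbed semigroup, interpolation space or capacity is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns small solutions of the stationary Navier-Stokes system in $\RR^n$, $n\geq 3$,
\begin{equation}\label{NV}
\left\{\begin{array}{rcl}
U\cdot\nabla U+\nabla P&=&\Delta U+F,\\
\nabla\cdot U&=&0,
\end{array}\right.
\end{equation}
and their stability. The velocity $U$ and the pressure $P$ are unknown, and the given force $F$ is
allowed to be as singular as scaling permits.

We first recall the earlier work. H. Kozono and M. Yamazaki \cite{KY} proved existence and stability in
the scale invariant Morrey spaces with integrability exponent greater than $2$. T. V. Phan and N. C. Phuc \cite{PP}
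extended both results to the larger space $\V=\V^{1,\,2}(\RR^n)$ of functions $h\in L^2_{\rm loc}$ for which
\[
\norm{h}_{\V}=\sup\left\{\norm{h\varphi}_{L^2}:\ \varphi\in C_0^\infty(\RR^n),\ \norm{\nabla\varphi}_{L^2}\leq1\right\}<\infty .
\]
By a classical theorem of V. G. Maz'ya, this norm is equivalent to the capacitary norm used in \cite{PP}.
Stability in Besov spaces was later studied in \cite{COT}, and recent results on finite energy perturbations of
singular flows can be found in \cite{BP}. Our aim is a simpler proof of the two main theorems of \cite{PP}.

In what follows $C$, $c$ and the constants implied by $\les$ depend only on $n$. We write
$\Lambda=(-\Delta)^{1/2}$. For $s\neq0$, $\Lambda^sf$ is a tempered distribution modulo polynomials, and
$\norm{\Lambda^sf}_\V$ is the norm of its unique representative in $\V$. The force has the form $F=-\Delta G$ with
$G=(-\Delta)^{-1}F\in\V$. Equations hold in the sense of distributions, for some distribution as pressure, with
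$U\cdot\nabla U=\nabla\cdot(U\otimes U)$. The first result is \cite[Theorem 1.1]{PP}.

\begin{theorem}\label{exist}
There are $\delta_0,\eta_0>0$, depending only on $n$, such that for $\norm{(-\Delta)^{-1}F}_\V<\delta_0$
the system \eqref{NV} has exactly one solution with $\norm{U}_\V\leq\eta_0$. It satisfies
\[
\norm{U}_\V\leq C\norm{(-\Delta)^{-1}F}_\V .
\]
\end{theorem}

The second result, \cite[Theorem 1.3]{PP}, is the harder one. It deals with the Cauchy problem with the same force,
\begin{equation}\label{NSE}
\left\{\begin{array}{rcll}
u_t+u\cdot\nabla u+\nabla p&=&\Delta u+F\quad&\text{in }\RR^n\times(0,\infty),\\
\nabla\cdot u&=&0&\text{in }\RR^n\times(0,\infty),\\
u(t)&\to&u_0&\text{in }\mathcal S'\text{ as }t\to0 .
\end{array}\right.
\end{equation}

\begin{theorem}\label{stable}
There is $c\in(0,\delta_0]$ with the following property. Let $\sigma_0\in(1/2,1)$ and
$\delta_1=\epsilon_0=c(1-\sigma_0)$. Suppose that $\norm{(-\Delta)^{-1}F}_\V<\delta_1$, that $U$ is given by
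Theorem \ref{exist}, and that $\nabla\cdot u_0=0$ and $\norm{u_0-U}_\V<\epsilon_0$. Then \eqref{NSE} has a global
solution $u$ such that
\begin{align}
\sup_{t>0}t^{1/4}\Vert\Lambda^{1/2}(u(t)-U)\Vert_\V&\leq C\norm{u_0-U}_\V,\label{half}\\
\sup_{t>0}t^{\alpha/2}\norm{\Lambda^{\alpha}(u(t)-u_0)}_\V&\leq C\norm{u_0-U}_\V,\qquad -1\leq\alpha\leq0,\label{init}\\
\sup_{t>0}t^{\sigma/2}\norm{\Lambda^{\sigma}(u(t)-U)}_\V&\leq C\norm{u_0-U}_\V,\qquad 0\leq\sigma\leq\sigma_0.\label{decay}
\end{align}
No other solution of \eqref{NSE} satisfies \eqref{init}.
\end{theorem}

\begin{remark}
In \cite{PP} uniqueness is stated for solutions satisfying \eqref{half} and \eqref{init}. Here either bound is
enough; for \eqref{half} see Remark \ref{kato}. The explicit size of $\delta_1$ and $\epsilon_0$, and the fact that
$C$ does not depend on $\sigma_0$, are by-products of the proof.
\end{remark}

The difficulty lies in the terms $U\otimes w$ and $w\otimes U$ of the equation for $w=u-U$. If one takes
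spatial norms inside Duhamel's integral, they produce the nonintegrable factor $(t-s)^{-1}$. For this reason
\cite{PP}, following \cite{KY}, builds them into the generator of a semigroup. That requires resolvent bounds between
Sobolev spaces modeled on $\V$, contour integrals, a differentiability theorem for the semigroup, and
complex interpolation. We know of no other proof of Theorem \ref{stable}.

The alternative is to integrate in time first. This idea is due to C. P. Calder\'on \cite{Ca1, Ca2} and was developed by
M. Cannone \cite{Can} and, as a method of dominating functions, by P. G. Lemari\'e-Rieusset
\cite[Chapter 5]{LR1}; see also \cite{LR2}, where time weights appear. The closest antecedent of our argument is
\cite[Remark 5.6]{PP}, credited there to a referee, which obtains in this way a solution satisfying only the case
$\sigma=0$ of \eqref{decay}. We show that the method gives the whole theorem. We construct one function $H\in\V$ for which
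the equation is a contraction among fields bounded by a multiple of
\[
\min\{H(x),\ t^{-\sigma_0/2}H(x)^{1-\sigma_0}\}.
\]
No derivative enters the contraction. Afterwards $\Lambda^\sigma$ is placed on the kernel, and \eqref{decay} reduces
to the statement that the Riesz potential of order $1-\sigma$ of $H^{2-\sigma}$ lies in $\V$. The proof of that statement,
with a maximal function in time inserted, also gives uniqueness. Every property of $\V$ that we need is proved below
from the Hardy-Littlewood maximal theorem, the Sobolev-Poincar\'e inequality, and two textbook facts on $A_1$ weights.

The paper is arranged as follows. Section \ref{sec2} contains the inequalities in $\V$, and Section \ref{sec3}
the proof of Theorem \ref{exist}. In Section \ref{sec4} we estimate Duhamel's integral and construct $H$.
Theorem \ref{stable} is proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

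For $s\geq1$ and $r>0$ let
\[
\av{f}_{s,r}(x)=\Big(\frac1{|B_r|}\int_{B_r(x)}|f|^s\,dy\Big)^{1/s},\qquad
\M_sf=\sup_{r>0}\,\av{f}_{s,r},\qquad \M=\M_1 .
\]
For $0<\beta\leq1$ and $f\geq0$ we use the unnormalized Riesz potential
\begin{equation}\label{riesz}
\I_\beta f(x)=\int_{\RR^n}\frac{f(y)\,dy}{|x-y|^{n-\beta}}=(n-\beta)|B_1|\int_0^\infty r^{\beta-1}\av{f}_{1,r}(x)\,dr .
\end{equation}

The space $\V$ is a Banach lattice whose norm passes to increasing limits. Taking for $\varphi$ a bump function gives
\begin{equation}\label{morrey}
\av{h}_{2,r}\les r^{-1}\norm{h}_\V .
\end{equation}
Hence $\V\subset L^2((1+|x|)^{1-n}dx)$, and $\V$ contains no nonzero polynomial. For $0\le g\in L^2$ the function $\I_1g$
is a limit of test functions in the norm $\norm{\nabla\,\cdot\,}_{L^2}$, and $\norm{\nabla\I_1g}_{L^2}=C\norm{g}_{L^2}$.
So by Fatou's lemma
\begin{equation}\label{trace}
\norm{h\,\I_1g}_{L^2}\les\norm{h}_\V\norm{g}_{L^2}.
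\end{equation}

We fix $q=2n/(n+1)$. Then $1<q<2<q'$, and the conjugate exponent $q'=2n/(n-1)$ is also the Sobolev exponent
$nq/(n-q)$. Put
\[
\J g=\int_0^\infty\av{g}_{q,r}\,dr .
\]
By \eqref{riesz} and H\"older's inequality on each ball, for $0\leq\sigma<1$,
\begin{equation}\label{holder}
\I_{1-\sigma}(|\varphi g|)\les\M_{q'}\varphi\int_0^\infty r^{-\sigma}\av{g}_{q,r}\,dr,\qquad\text{and so}\quad
\I_1(|\varphi g|)\les\M_{q'}\varphi\;\J g .
\end{equation}

Both factors in the last product can serve as test functions for $\V$. The proof is a variant of the argument for
$\M_{n/(n-1)}\varphi\les\I_1|\nabla\varphi|$ in \cite{HMP}; we use $\J$ in order to reach an exponent above $2$.

\begin{lemma}\label{test}
For $h\in\V$, $g\in L^2$ and $\varphi\in C_0^\infty$,
\[
\norm{h\,\J g}_{L^2}\les\norm{h}_\V\norm{g}_{L^2},\qquad
\norm{h\,\M_{q'}\varphi}_{L^2}\les\norm{h}_\V\norm{\nabla\varphi}_{L^2}.
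\]
\end{lemma}

\begin{proof}
If $y\in B_r(x)$, then $\av{g}_{q,r}(x)\leq2^{n/q}\M_qg(y)$. Averaging in $y$ and integrating in $r$ gives
$\J g\les\I_1(\M_qg)$. As $\M_q$ is bounded on $L^2$, the first bound follows from \eqref{trace}.

Let $m(r)$ be the mean of $\varphi$ over $B_r(x)$. Since $m(\infty)=0$ and $|m'(r)|\leq\av{\nabla\varphi}_{1,r}(x)$,
we have $|m(r)|\leq\J(\nabla\varphi)(x)$. By the Sobolev-Poincar\'e inequality,
\[
\av{\varphi-m(r)}_{q',r}(x)\les r\av{\nabla\varphi}_{q,r}(x)\les\int_r^{2r}\av{\nabla\varphi}_{q,s}(x)\,ds .
\]
Thus $\M_{q'}\varphi\les\J(\nabla\varphi)$, and the second bound follows from the first.
\end{proof}

We come to the main inequality. For $\sigma=0$ it is due to V. G. Maz'ya and I. E. Verbitsky \cite{MV}. For $\sigma>0$ it is
a case of \cite[Theorem 4.2]{PP}, whose idea is attributed there to Verbitsky. The proof below covers both cases
at once. It uses the splitting device of L. I. Hedberg \cite{He}.

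\begin{theorem}\label{main}
If $0\leq\sigma<1$ and $0\leq h\in\V$, then
\[
\norm{\I_{1-\sigma}(h^{2-\sigma})}_\V\les(1-\sigma)^{-1}\norm{h}_\V^{2-\sigma}.
\]
\end{theorem}

\begin{proof}
We may assume $\norm{h}_\V=1$. Let $\varphi\in C_0^\infty$ and $0\leq g\in L^2$. For any $R>0$, \eqref{holder} gives
\[
\I_{1-\sigma}(|\varphi|g)\les\M_{q'}\varphi\,\Big(\frac{R^{1-\sigma}}{1-\sigma}\,\M_qg+R^{-\sigma}\J g\Big).
\]
At each point where $h(x)>0$ choose $R=1/h(x)$. Then
\begin{align*}
\int\I_{1-\sigma}(h^{2-\sigma})\,|\varphi|g\,dx&=\int h^{2-\sigma}\,\I_{1-\sigma}(|\varphi|g)\,dx\\
&\les\frac1{1-\sigma}\int(h\,\M_{q'}\varphi)\,(\M_qg+h\,\J g)\,dx
\les\frac{\norm{\nabla\varphi}_{L^2}\norm{g}_{L^2}}{1-\sigma}
\end{align*}
by the Cauchy-Schwarz inequality and Lemma \ref{test}. Now take the supremum over $g$ and $\varphi$.
\end{proof}

Recall that $\omega$ is an $A_1$ weight with constant $A$ if $\M\omega\leq A\omega$ a.e. We quote two standard facts;
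see also \cite[Chapters V and VI]{St}.
\begin{itemize}
\item[(a)] If $0<\theta<1$ and $0<\M f<\infty$ a.e., then $(\M f)^\theta$ is an $A_1$ weight, with a constant depending
only on $n$ and $\theta$ \cite{CR}.
\item[(b)] Let $T$ be $\M$, or a Fourier multiplier whose symbol satisfies
\begin{equation}\label{mikhlin}
|\partial^\gamma m(\xi)|\les|\xi|^{-|\gamma|},\qquad|\gamma|\leq n+2,\quad \xi\neq 0 .
\end{equation}
If $\omega$ is an $A_1$ weight with constant $A$, then $T$ is bounded on $L^2(\omega\,dx)$, with a bound depending only on
$n$ and $A$ \cite{Mu, KW}.
\end{itemize}
The next result, and the idea of deriving it from $A_1$ weights, are also from \cite{MV}. Lemma \ref{test} lets us write the
weight down explicitly.

\begin{lemma}\label{bounded}
For $T$ as in \textup{(b)} we have $\norm{Th}_\V\les\norm{h}_\V$.
\end{lemma}

\begin{proof}
Let $0\neq\varphi\in C_0^\infty$ and $\omega=(\M_{q'}\varphi)^2=(\M|\varphi|^{q'})^{2/q'}\geq|\varphi|^2$.
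By (a), (b) and Lemma \ref{test},
\[
\int|Th|^2|\varphi|^2dx\leq\int|Th|^2\omega\,dx\les\int|h|^2\omega\,dx\les\norm{h}_\V^2\norm{\nabla\varphi}_{L^2}^2 .
\]
Each such $\omega$ is comparable to $(1+|x|)^{1-n}$, so the meaning of $Th$ does not depend on $\varphi$.
\end{proof}

\section{Stationary Navier-Stokes Equations}\label{sec3}

In this section we prove Theorem \ref{exist}, by the same contraction as in \cite{PP}. Let $\PP$ be the Leray projection
and $\curl v=(\partial_iv_j-\partial_jv_i)_{i,j}$. A vector distribution is a gradient exactly when its curl vanishes.

\begin{proof}[Proof of Theorem \ref{exist}]
The operator $\Gamma=(-\Delta)^{-1}\PP\nabla\cdot$ has a kernel that is homogeneous of degree $1-n$ and smooth off the
origin, so $|\Gamma f|\les\I_1|f|$. Apply Theorem \ref{main} with $\sigma=0$ to $h=|U|/\norm{U}_\V+|V|/\norm{V}_\V$.
Together with Lemma \ref{bounded} this gives
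\[
\norm{\Gamma(U\otimes V)}_\V\leq C_1\norm{U}_\V\norm{V}_\V,\qquad\norm{\PP G}_\V\les\norm{G}_\V .
\]
Let $\eta_0=1/(4C_1)$, and choose $\delta_0$ so that $\norm{\PP G}_\V\leq\eta_0/2$. Then
$U\mapsto\PP G-\Gamma(U\otimes U)$ maps the closed ball of radius $\eta_0$ in $\V$ into itself with Lipschitz constant $1/2$.
It has exactly one fixed point there, and $\norm{U}_\V\leq2\norm{\PP G}_\V$.

It remains to see that the fixed points in $\V$ are the solutions of \eqref{NV} in $\V$. For $U\in\V$ let
$Y=U-\PP G+\Gamma(U\otimes U)\in\V$. Then
\[
\nabla\cdot Y=\nabla\cdot U,\qquad-\Delta\curl Y=\curl\big(\nabla\cdot(U\otimes U)-\Delta U-F\big).
\]
These identities are clear when $U$ and $G$ are test functions, and they extend by continuity to $L^2((1+|x|)^{1-n}dx)$.
If $Y=0$, they show that $U$ solves \eqref{NV}. If $U$ solves \eqref{NV}, they give $\Delta^2Y=0$, so $Y$ is a polynomial
in $\V$ and vanishes.
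\end{proof}

\section{Kernel Estimates and Dominating Functions}\label{sec4}

For $-1\leq\beta\leq1$ let $K^\beta_t$ be the kernel of $\Lambda^\beta e^{t\Delta}\PP\nabla\cdot$. It satisfies the familiar bound
\begin{equation}\label{kernel}
|K^\beta_t(x)|\les(\sqrt t+|x|)^{-n-1-\beta}.
\end{equation}
Indeed, by scaling let $t=1$. The symbol is $e^{-|\xi|^2}$ times a function homogeneous of degree $1+\beta$ and smooth
off the origin. Its dyadic piece at $|\xi|\simeq2^j$ contributes at most
$C2^{j(n+1+\beta)}(1+2^j+2^j|x|)^{-n-3}$, and summing over $j\in\mathbb Z$ gives \eqref{kernel}. Put
\[
\D^\beta f(t)=\int_0^tK^\beta_{t-s}*f(s)\,ds,\qquad\D=\D^0 .
\]

\begin{lemma}\label{duhamel}
Let $g\geq0$ be a function on $\RR^n$.

\textup{(i)} If $\beta,\sigma\in[0,1)$ and $|f(s)|\leq s^{-\sigma/2}g$, then $|\D^\beta f(t)|\les t^{-\sigma/2}\,\I_{1-\beta}g$.

\textup{(ii)} If $\beta\in[-1,0]$ and $|f(s)|\leq g$, then $|\D^\beta f(t)|\les t^{-\beta/2}\,\I_1g$.
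\end{lemma}

\begin{proof}
Fix $r=|x-y|$ and let $k(s)=(\sqrt s+r)^{-n-1-\beta}$. Then
\[
\int_0^tk(s)\,ds\les r^{1-n-\beta}\min\{1,t/r^2\}.
\]
For $-1\leq\beta\leq0$ the minimum is at most $(t/r^2)^{-\beta/2}$, which proves (ii). Since $k(t-s)$ increases
in $s$ while $s^{-\sigma/2}$ does not, Chebyshev's integral inequality gives
\[
\int_0^tk(t-s)s^{-\sigma/2}ds\leq2t^{-\sigma/2}\int_0^tk(s)\,ds\les t^{-\sigma/2}r^{1-n-\beta},
\]
which proves (i).
\end{proof}

We next construct the dominating function. The monotone iteration is in the spirit of \cite{KV} and of
the Rubio de Francia algorithm. From now on $\sigma_0\in(1/2,1)$ and $\kappa=(1-\sigma_0)^{-1}$.

\begin{proposition}\label{dominate}
Let $h\geq0$ and $\norm{h}_\V=1$. There is a positive function $H\geq h$ with $\norm{H}_\V\leq2$ such that, for
\[
\Phi(x,t)=H(x)\min\{1,(\sqrt t\,H(x))^{-\sigma_0}\},
\]
the bound $|f|\leq H\Phi$ implies $|\D f|\les\kappa\Phi$.
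\end{proposition}

\begin{proof}
Let $Tg=\I_1(g^2)+\I_{1-\sigma_0}(g^{2-\sigma_0})$. By Theorem \ref{main}, $\norm{Tg}_\V\leq C_2\kappa$ when $g\geq0$ and
$\norm{g}_\V\leq2$. Hence the functions
\[
H_0=h,\qquad H_{j+1}=h+(C_2\kappa)^{-1}TH_j
\]
increase and have norm at most $2$. Their limit satisfies $H=h+(C_2\kappa)^{-1}TH>0$, so $TH\les\kappa H$. We claim that
\begin{equation}\label{super}
\I_1(H^{2-\sigma})\les\kappa H^{1-\sigma}\qquad\text{for }\sigma=0\text{ and }\sigma=\sigma_0 .
\end{equation}
The case $\sigma=0$ is immediate. For $\sigma=\sigma_0$, \eqref{morrey} gives $\av{H^{2-\sigma}}_{1,r}\les r^{\sigma-2}$.
Splitting \eqref{riesz} at $r=R$, we get
\[
\I_1(H^{2-\sigma})\les R^{\sigma}\I_{1-\sigma}(H^{2-\sigma})+\int_R^\infty r^{\sigma-2}dr\les\kappa\,(R^\sigma H+R^{\sigma-1}),
\]
and $R=1/H(x)$ proves the claim.

If $|f|\leq H\Phi$, then $|f(s)|\leq s^{-\sigma/2}H^{2-\sigma}$ for both values of $\sigma$. By Lemma \ref{duhamel}(i) with
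$\beta=0$ and \eqref{super}, $|\D f(t)|\les\kappa\,t^{-\sigma/2}H^{1-\sigma}$. The smaller of these two bounds is $\kappa\Phi$.
\end{proof}

Finally we record the standard passage between the differential and integral equations (compare \cite{FLT}). Let
$\rho(x)=(1+|x|)^{-n}$, and let $X$ be the space of functions integrable on $\RR^n\times(0,T)$ against $\rho\,dx\,dt$ for
every finite $T$. By \eqref{morrey}, if $w(t)$ is bounded in $\V$, then $w$ and $|w|^2$ belong to $X$.

\begin{lemma}\label{mild}
Let $w,f\in X$, and let $w_0\in\V$ be divergence free. If $w=e^{t\Delta}w_0-\D f$, then
\begin{equation}\label{stokes}
\nabla\cdot w=0,\qquad\curl(w_t-\Delta w+\nabla\cdot f)=0 .
\end{equation}
Conversely, if \eqref{stokes} holds and $w(t)\to w_0$ in $\mathcal S'$ as $t\to0$, then $w=e^{t\Delta}w_0-\D f$ a.e.
\end{lemma}

\begin{proof}
By \eqref{kernel}, $(|K^0_t|*\rho)(y)\les(1+t^{-1/2})\rho(y)$, as one sees by separating the region where $1+|x|\geq(1+|y|)/2$
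from its complement. So $\D$ is continuous on $X$, and the identities
\[
\nabla\cdot\D f=0,\qquad\curl\D f(t)=\int_0^te^{(t-s)\Delta}\curl\nabla\cdot f(s)\,ds
\]
extend from test functions to $X$. This gives \eqref{stokes}. For the converse, test the heat equation for $\curl w$ against
$e^{(t-s)\Delta}\phi$, $\phi\in\mathcal S$, which is allowed because $w,f\in X$. The resulting Duhamel formula says that
$y=w-e^{t\Delta}w_0+\D f$ is curl free. It is also divergence free. Hence for a.e.\ $t$ the field $y(t)$ is harmonic and
integrable against $\rho$. It is therefore a polynomial, and so it is zero.
\end{proof}

\section{Stability of Stationary Solutions}\label{sec5}

Write $w=u-U$, $w_0=u_0-U$ and $N(w)=U\otimes w+w\otimes U+w\otimes w$. In view of Lemma \ref{mild}, we have to solve
\begin{equation}\label{integral}
w=e^{t\Delta}w_0-\D N(w).
\end{equation}
Theorem \ref{stable} will follow from two propositions, one on existence and one on uniqueness.

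\begin{proposition}\label{existence}
There is $c_0=c_0(n)>0$ such that, if $\mu=\norm{U}_\V+\norm{w_0}_\V\leq c_0(1-\sigma_0)$, then \eqref{integral} has a
solution satisfying, for all $t>0$, $\sigma\in[0,\sigma_0]$ and $\alpha\in[-1,0]$,
\[
t^{\sigma/2}\norm{\Lambda^\sigma w(t)}_\V+t^{\alpha/2}\norm{\Lambda^\alpha(w(t)-w_0)}_\V\les\norm{w_0}_\V .
\]
\end{proposition}

\begin{proof}
We may assume $a=\norm{w_0}_\V>0$. By Lemma \ref{bounded}, the function $|U|/\mu+\M w_0/a$ has norm between $1$ and $C$.
Normalize it and apply Proposition \ref{dominate}. We obtain $H$ and $\Phi$ with $|U|\les\mu H$ and $\M w_0\les aH$.
Now $|e^{t\Delta}w_0|\leq\M w_0$, and $|e^{t\Delta}w_0|\les at^{-1/2}$ by \eqref{morrey}. Since
$\min\{H,t^{-1/2}\}\leq\Phi$, it follows that
\[
|e^{t\Delta}w_0|\leq C_3a\,\Phi .
\]

Let $E$ be the Banach space with norm $\norm{w}_E=\norm{w/\Phi}_{L^\infty(\RR^n\times(0,\infty))}$. If $v$ and $w$ lie in its
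closed ball of radius $2C_3a$, then, because $\Phi\leq H$ and $a\leq\mu$,
\begin{equation}\label{lip}
|N(v)-N(w)|\leq(2|U|+|v|+|w|)\,|v-w|\les\mu\norm{v-w}_EH\Phi .
\end{equation}
Proposition \ref{dominate} gives $\norm{\D N(v)-\D N(w)}_E\leq C_4\kappa\mu\norm{v-w}_E$. With $c_0=1/(2C_4)$, the right
side of \eqref{integral} is a contraction of this ball into itself. Let $w$ be its fixed point, defined for every $t>0$ by
\eqref{integral}.

Put $f=N(w)$. By \eqref{lip} with $v=0$,
\[
|f(s)|\les\mu a\,H\Phi\leq\mu a\,s^{-\sigma/2}H^{2-\sigma},\qquad0\leq\sigma\leq\sigma_0 .
\]
Lemma \ref{duhamel} therefore yields
\[
t^{\sigma/2}|\D^\sigma f(t)|\les\mu a\,\I_{1-\sigma}(H^{2-\sigma}),\qquad
t^{\alpha/2}|\D^\alpha f(t)|\les\mu a\,\I_1(H^2).
\]
By Theorem \ref{main}, both right sides have norm at most $C\kappa\mu a\les a$ in $\V$. They also dominate the
integrals of the absolute values. So Fubini's theorem, applied with a Schwartz test function all of whose moments vanish,
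shows that $\D^\beta f(t)$ represents $\Lambda^\beta\D f(t)$ for $-1\leq\beta\leq\sigma_0$.

For the linear term, the symbols $(\sqrt t|\xi|)^\sigma e^{-t|\xi|^2}$ and $(\sqrt t|\xi|)^\alpha(e^{-t|\xi|^2}-1)$ satisfy
\eqref{mikhlin} uniformly in $t$, $\sigma$ and $\alpha$. Lemma \ref{bounded} gives
\[
t^{\sigma/2}\norm{\Lambda^\sigma e^{t\Delta}w_0}_\V+t^{\alpha/2}\norm{\Lambda^\alpha(e^{t\Delta}w_0-w_0)}_\V\les a,
\]
which completes the proof.
\end{proof}

A competing solution need not have a dominating function. We therefore measure the difference of two solutions in a norm
integrated in time. This idea goes back to S. Monniaux \cite{Mo}, who used maximal regularity; for uniqueness in
multiplier spaces see also \cite{LRM}.

\begin{proposition}\label{unique}
There is $\eta_1=\eta_1(n)>0$ such that \eqref{NSE} has at most one solution with $\norm{u(t)}_\V\leq\eta_1$ for a.e.\ $t>0$.
\end{proposition}

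\begin{proof}
Let $u$ and $v$ be two such solutions, $z=u-v$ and $b=|u|+|v|$. By Lemma \ref{mild}, $z=-\D(u\otimes z+z\otimes v)$.
Fix $T>0$ and put $Z(x)=\norm{z(x,\cdot)}_{L^2(0,T)}$. Then $\norm{Z}_\V\leq2\eta_1\sqrt T<\infty$.

Let $\varphi\in C_0^\infty$, and let $g\geq0$ have norm $1$ in $L^2(\RR^n\times(0,T))$. Let $g^*$ be the maximal function of $g$ in
the time variable alone, so that $\norm{g^*}_{L^2}\les1$. The function $(\sqrt{|\tau|}+r)^{-n-1}$ decreases in $|\tau|$ and has
integral $Cr^{1-n}$ in $\tau$. Hence
\[
\int_s^T(\sqrt{t-s}+r)^{-n-1}g(x,t)\,dt\les r^{1-n}g^*(x,s).
\]
Using in turn \eqref{kernel} with Tonelli's theorem, \eqref{holder}, and Lemma \ref{test}, we find
\begin{align*}
\int_0^T\!\!\int|z||\varphi|g\,dx\,dt&\les\int_0^T\!\!\int b\,|z|\;\I_1\big(|\varphi|g^*(s)\big)\,dy\,ds\\
&\les\int_0^T\!\!\int\big(|z|\,\M_{q'}\varphi\big)\big(b\,\J g^*(s)\big)\,dy\,ds\\
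&\leq\norm{Z\,\M_{q'}\varphi}_{L^2}\Big(\int_0^T\norm{b(s)\,\J g^*(s)}_{L^2}^2ds\Big)^{1/2}
\les\eta_1\norm{Z}_\V\norm{\nabla\varphi}_{L^2}.
\end{align*}
The supremum of the left side over $g$ is $\norm{Z\varphi}_{L^2}$. Thus $\norm{Z}_\V\leq C\eta_1\norm{Z}_\V$, and $Z=0$
once $C\eta_1<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
By Theorem \ref{exist}, $\norm{U}_\V+\norm{w_0}_\V\les c(1-\sigma_0)$. For small $c$, Proposition \ref{existence} provides $w$,
and $u=U+w$ satisfies \eqref{init} and \eqref{decay}. The bound \eqref{half} is the case $\sigma=1/2$. By Lemma \ref{mild},
$u$ satisfies the first two equations of \eqref{NSE}.

The initial condition is a consequence of \eqref{init}. Indeed, $u(t)-u_0$ is bounded in $\V$ (take $\alpha=0$) and tends to zero
modulo polynomials as $t\to0$ (take $\alpha=-1$). Each of its weak limit points in $L^2((1+|x|)^{1-n}dx)$ is thus a polynomial, hence
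zero.

Finally, any solution satisfying \eqref{init} with $\alpha=0$ has
$\norm{u(t)}_\V\les\norm{U}_\V+\norm{w_0}_\V\les c$. For small $c$ it is unique by Proposition \ref{unique}.
\end{proof}

\begin{remark}\label{kato}
Uniqueness also holds under \eqref{half} alone, with $w=u-U$ taken as usual to be the Riesz potential of its half derivative.
Suppose that $U+w$ solves \eqref{NSE} and $w(t)=\I_{1/2}g(t)$, where $\norm{g(t)}_\V\leq\epsilon t^{-1/4}$.
By \eqref{riesz} and \eqref{morrey},
\[
|w|\les\int_0^\infty r^{-1/2}\min\{\M g,\ \norm{g}_\V/r\}\,dr\les(\norm{g}_\V\,\M g)^{1/2}.
\]
So $b=|U|+t^{1/2}|w|^2$ satisfies $\norm{b(t)}_\V\les\nu:=\norm{U}_\V+\epsilon^2$, while
\[
|w|\leq t^{-1/4}b^{1/2},\qquad|N(w)|\leq2t^{-1/4}b^{3/2}+t^{-1/2}b .
\]
Hence $w,N(w)\in X$, and \eqref{integral} holds by Lemma \ref{mild}. By \eqref{kernel},
$|K^0_\tau|*b^{3/2}\les\tau^{-3/4}\I_{1/2}(b^{3/2})$ and $|K^0_\tau|*b\les\tau^{-1/2}\M b$. Theorem \ref{main} and
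Lemma \ref{bounded} now give, for a.e.\ $t$,
\[
\norm{w(t)}_\V\les\norm{w_0}_\V+\int_0^t\Big(\frac{\nu^{3/2}}{(t-s)^{3/4}s^{1/4}}+\frac{\nu}{(t-s)^{1/2}s^{1/2}}\Big)ds
\les\norm{w_0}_\V+\nu^{3/2}+\nu .
\]
Under \eqref{half} we have $\epsilon\les\norm{w_0}_\V$, so Proposition \ref{unique} applies when $c$ is small.
\end{remark}

\end{document}
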